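\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{definition*}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\Nuc}{\mathbf{Nuc}}
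\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Nisnevich descent in derived bornological geometry]{A short proof of Nisnevich descent in derived bornological geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kelly and Mukherjee that localising invariants of nuclear modules satisfy Nisnevich descent. It applies to every nuclear context, and to spatial Nisnevich squares of derived rigid analytic spaces. The failure of excision is measured by a bounded below module built from structure sheaves, and two applications of a lemma about diagonals show that this module vanishes. Formal models, \'etale descent on rigid spaces and rigidity of categories of nuclear sheaves are not needed. We also deduce their Grothendieck-Riemann-Roch square, under the hypothesis needed to define its vertical maps.
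\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article, we reprove the Nisnevich descent theorem of Kelly and Mukherjee \cite{KM} for localising invariants of derived analytic spaces.

Their setting is geometry relative to a derived algebraic context \(\bC\). The main example is the derived category \(\bD(R)\) of complete bornological modules over a Banach ring \(R\) (\cite{BBKK}). One fixes a category \(\bA\) of affines and glues schemes from them. Inside \(\bC\) sits the rigidification \(\bC^\rig\), a dualisable subcategory generated by colimits along trace-class maps. The context is \emph{nuclear} if the algebras of \(\bA\) lie in \(\bC^\rig\). This is the framework in which \cite{KM} treats derived dagger analytic spaces over any Banach ring. Affinoid algebras over a non-Archimedean field \(K\) are usually not in \(\bD(K)^\rig\), and are moved there by a functor \(A\mapsto A^\rig\). In a nuclear context we put \(A^\rig=A\).

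\begin{definition*}
For a quasi-compact, quasi-separated (qcqs) scheme \(X\) and a localising invariant \(E\) with values in a stable \(\infty\)-category, put
\[
\Nuc(X)=\lim_{\Spec(A)\to X}\Mod_{A^\rig}(\bC^\rig),\qquad E^\an(X)=E^\cont(\Nuc(X)),
\]
where \(E^\cont\) is Efimov's extension of \(E\) to dualisable categories.
\end{definition*}

The category \(\Nuc(X)\) is written \(\Nuc^\infty(X)\) in \cite{KM}. That it is dualisable is part of what we prove. The main result is the following.

\begin{theoremA}[Kelly-Mukherjee]
Consider a pullback square
\begin{equation}\label{eq:square}
\begin{tikzcd}
U\times_XV \arrow{r}\arrow{d} & V\arrow{d}{p}\\
U\arrow{r}{j} & X
\end{tikzcd}
\end{equation}
of qcqs schemes in a nuclear context, or of qcqs derived rigid spaces over \(K\), with \(j\) an open immersion and \(p\) \'etale. Assume one of the following.
\begin{enumerate}
\item The maps \(U\sqcup V\to X\) and \((U\times_XV\times_XV)\sqcup V\to V\times_XV\) are effective epimorphisms for the descendable \'etale topology.
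\item The spaces are derived rigid spaces, \(p\) is spatial on the complement of \(U\), and \(|V|_\Ber\to|X|_\Ber\) is a homeomorphism over \(|X|_\Ber\setminus|U|_\Ber\).
\end{enumerate}
Then \(E^\an\) takes \eqref{eq:square} to a pullback square, for every localising invariant \(E\). Moreover, \(E^\an\) is a Nisnevich sheaf on qcqs schemes.
\end{theoremA}

All squares of the Nisnevich cd-structure of \cite[\S7.1]{KM} satisfy (1), so this contains the theorem of \cite[\S7.3]{KM}. Condition (2) is the criterion displayed in the introduction of \cite{KM}. As in \cite[\S7.1]{KM}, it is a criterion for rigid spaces.

The proof in \cite{KM} deduces the theorem from \'etale descent for \(\Nuc\), by way of regular cd-structures. For rigid spaces, \'etale descent rests on \cite[\S5]{KM}, which develops homotopical algebra for contracting Banach modules and derived formal models, and uses flattening and Mann's adic descendability theorem \cite{Mann}. Dualisability of \(\Nuc(X)\) is obtained by proving that it is rigid, using results on limits of dualisable categories.

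We ask much less of a cover: it only has to detect the vanishing of bounded below modules. For \(X\) affine, the projection formula reduces excision to the vanishing of the total cofibre of the square of global functions on \eqref{eq:square}, and of its analogue for the diagonal of \(p\). The first module vanishes over \(U\) trivially, and it vanishes over \(V\) once the diagonal has been dealt with. The same argument applies to the diagonal, whose own diagonal is an equivalence. Since these modules are bounded below, we may discard the derived structure of the base when testing them. In rigid geometry this leaves a short argument with classical affinoids, using Tate's acyclicity theorem and the local structure of \'etale maps. Dualisability follows directly from Grothendieck's axiom (AB6). We do not recover \'etale descent or rigidity, which are of independent interest.

Once dualisability is known, the Riemann-Roch square of \cite[\S9]{KM} is an instance of naturality.

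\begin{theoremB}
Let \(f\colon X\to Y\) be a morphism of qcqs schemes in a nuclear context. Let \(g\colon\Nuc(X)\to\Nuc(Y)\) be strongly continuous, for instance \(f_*\) when its right adjoint preserves colimits. Then the maps induced by \(g\) commute with the Chern character \(K^\an\to TC^{-,\an}\).
\end{theoremB}

The statement in \cite{KM} does not mention \(g\), but the construction of its vertical maps takes such a functor as input. We show in Example \ref{ex:push} that \(f_*\) need not be one.

\subsection*{Relation to earlier work}

The closest result outside \cite{KM} is Andreychev's Nisnevich descent theorem for solid nuclear modules on analytic adic spaces \cite[Satz 5.12]{And}. It uses a gluing theorem for dualisable categories and a cd-structure, and it has been lifted to condensed spectra in \cite[Theorem 4.15]{DYZ}.

Like these proofs, ours follows Thomason-Trobaugh \cite{TT} in comparing categories of modules with support; see \cite{HR} for such comparisons in algebraic geometry. The diagonal square comes from Voevodsky's regularity condition \cite{Voe}. Lemma \ref{lem:induction} is the reduction principle of \cite{BvdB}. Proposition \ref{prop:push} is a standard consequence, proved for quasi-coherent sheaves on derived rigid spaces in \cite{Soor}. Forms of Lemmas \ref{lem:rig} and \ref{lem:etale} appear in \cite{MM} and \cite{BBKK} respectively, as well as in \cite{KM}; we include direct proofs. Refining \'etale covers by affinoid and finite \'etale covers is an idea of de Jong and van der Put \cite{dJvdP}. Our contribution is the reduction to bounded below modules, which lets these tools replace descent. From \cite{KM} we use only definitions.

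\section{Nuclear modules on qcqs schemes - generalities}

In this section, we fix the setting and show that \(\Nuc(X)\) is dualisable.

\subsection{Contexts and rigidification}

Let \(\bC\) be a derived algebraic context \cite{Rak}. In particular, \(\bC\) is a presentably symmetric monoidal stable \(\infty\)-category with a compatible \(t\)-structure, generated by compact projectives which include the unit \(\unit\). Algebras are connective derived commutative algebras in \(\bC\), tensor products are derived, and \(\Hom\) denotes mapping spectra. We fix cardinal bounds so that our categories of affines and of Banach spaces are small.

A map \(N\to N'\) is \emph{trace-class} if it is induced by a map \(\unit\to N^\vee\otimes N'\). The \emph{rigidification} \(\bC^\rig\subseteq\bC\) is the full subcategory generated under colimits by the colimits of \(\mathbb Q\)-indexed diagrams with trace-class transition maps. It is a stable symmetric monoidal subcategory, and it is dualisable \cite[Theorem 4.4.17]{KNP}.

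A finite family of algebra maps \(A\to B_i\) is \emph{descendable} if the thick tensor ideal of \(A\)-modules generated by the \(B_i\) contains \(A\). Equivalently, some tensor power of the map \(\fib(A\to\prod_iB_i)\to A\) is zero. Modules satisfy \v{C}ech descent along such families \cite[Propositions 3.22 and 3.27]{Mat}.

\begin{definition}\label{def:contexts}
Throughout, \((\bA,\tau)\) is a site of affines of one of two kinds.
\begin{enumerate}
\item A \emph{nuclear context} \cite[\S6]{KM}. Here \(\bA\) is closed under fibre products, its algebras lie in \(\bC^\rig\), and \(\tau\) is given by a pre-topology of descendable families.
\item The \emph{rigid context} \cite{BBKK,Soor}. Here \(\bC=\bD(K)\) for a nontrivially valued non-Archimedean Banach field \(K\), and \(\bA\) is the category of derived affinoids, which is closed under fibre products. Covers are finite, jointly conservative families of rational localisations.
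\end{enumerate}
\end{definition}

The covers in (2) are descendable. Indeed, each \(A\to B_i\) is a homotopy epimorphism, that is, \(B_i\otimes_AB_i\simeq B_i\). So \(\bigotimes_i\fib(A\to B_i)\) is killed by every \(B_i\), and hence is zero.

\begin{lemma}\label{lem:rig}
The right adjoint \((-)^\rig\colon\bD(K)\to\bD(K)^\rig\) of the inclusion preserves colimits and is symmetric monoidal.
\end{lemma}

\begin{proof}
Recall that \(\bD(K)\) is generated by the flat, compact projective Banach spaces \(c_0(S)\). Let \(\mathcal Z\) consist of those \(M\) with \(\Hom(K,Q\otimes M)\simeq0\) for all \(Q\). This is a tensor ideal. As \(K\) is compact, \(\mathcal Z\) is closed under colimits, and it suffices to test with \(Q=c_0(I)\).

If \(M\in\mathcal Z\) and \(N\to N'\) is trace-class, then \(\Hom(N',M)\to\Hom(N,M)\) factors through \(\Hom(K,N^\vee\otimes M)\simeq0\). Thus \(\Hom(-,M)\) vanishes on \(\bD(K)^\rig\). Consequently, any map \(M'\to M\) with source in \(\bD(K)^\rig\) and cofibre in \(\mathcal Z\) identifies \(M'\) with \(M^\rig\). Such maps are stable under shifts, colimits and tensor products. It is therefore enough to find one with target \(c_0(S)\).

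For \(\lambda\colon S\to[0,1]\) tending to zero, let \(P_\lambda\) be the Banach space with orthogonal basis \(\{e_s:\lambda_s\ne0\}\) and \(\|e_s\|=\lambda_s^{-1}\). These spaces form a filtered system mapping to \(c_0(S)\). For \(a>b>0\), the map \(P_{\lambda^a}\to P_{\lambda^b}\) is trace-class, since the terms of \(\sum_se_s^\vee\otimes e_s\) have norms \(\lambda_s^{a-b}\to0\). Hence
\[
P=\colim_\lambda P_\lambda\simeq\colim_\lambda\,\colim_{a\in\mathbb Q,\ a\downarrow0}P_{\lambda^a}
\]
lies in \(\bD(K)^\rig\). Now \(\Hom(K,c_0(I)\otimes P)\) is the vector space of those \(x\in c_0(I\times S)\) with \(|x_{is}|=o(\lambda_s)\) for some \(\lambda\). Every \(x\) qualifies, with \(\lambda_s=\min(1,\sup_i|x_{is}|^{1/2})\). So the cofibre of \(P\to c_0(S)\) lies in \(\mathcal Z\).
\end{proof}

The object \(P\) is \(c_0(S)\) with its compactoid bornology, so \((-)^\rig\) is the functor used in \cite{KM}.

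In both contexts, the algebras of \(\bA\) now lie in a subcategory \(\bC'\subseteq\bC\) with a colimit-preserving symmetric monoidal functor \((-)^\rig\colon\bC'\to\bC^\rig\). In (1) this is the identity of \(\bC^\rig\), and in (2) we have \(\bC'=\bC\). For \(P\in\Mod_A(\bC')\) and \(M\in\Mod_{A^\rig}(\bC^\rig)\), we abbreviate \(P^\rig\otimes_{A^\rig}M\) to \(P\otimes_AM\).

By the criterion with tensor powers, \((-)^\rig\) preserves descendable families. So both \(A\mapsto A\) and \(A\mapsto\Mod_{A^\rig}(\bC^\rig)\) satisfy \(\tau\)-descent. It follows that
\[
\cO(X)=\lim_{\Spec(A)\to X}A\in\bC\qquad\text{and}\qquad\Nuc(X)=\lim_{\Spec(A)\to X}\Mod_{A^\rig}(\bC^\rig)
\]
take colimits of \(\tau\)-sheaves \(X\) to limits. For a map \(f\) of sheaves, we write \(f^*\) for the pullback on \(\Nuc\) and \(f_*\) for its right adjoint.

\subsection{Qcqs sheaves}

\begin{definition}
A monomorphism of sheaves \(U\to X\) is a \emph{quasi-compact open} if its pullback to any affine is a finite union of affine subsheaves. A sheaf is \emph{qcqs} if it is a finite union of affine quasi-compact opens.
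\end{definition}

This includes the qcqs schemes of \cite{KM}. Quasi-compact opens are stable under base change and composition, and every affine subsheaf of an affine is one. Hence a quasi-compact open of a qcqs sheaf is qcqs. Fibre products of qcqs sheaves are also qcqs, being covered in the usual way by finitely many fibre products of affines.

\begin{lemma}\label{lem:induction}
Suppose that a property of qcqs sheaves over a fixed base holds for affines and for \(\emptyset\). Suppose also that it holds for a union \(Y_1\cup Y_2\) of quasi-compact opens whenever it holds for \(Y_1\), \(Y_2\) and \(Y_{12}=Y_1\cap Y_2\). Then it always holds.
\end{lemma}

\begin{proof}
Write \(Y=Y_1\cup(Y_2\cup\dots\cup Y_n)\), with the \(Y_i\) affine quasi-compact opens, and induct on \(n\). If \(Y\) is a subsheaf of an affine, the two pieces meet in a union of \(n-1\) affines, which settles this case. In general they meet in a qcqs subsheaf of the affine \(Y_1\), to which the first case applies.
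\end{proof}

A union \(Y=Y_1\cup Y_2\) is the pushout of \(Y_1\leftarrow Y_{12}\to Y_2\), so \(\cO\) and \(\Nuc\) take it to a pullback. For \(f\colon Y\to X\) with restrictions \(f_1,f_2,f_{12}\), this gives
\begin{equation}\label{eq:MV}
\begin{aligned}
\cO(Y)&\simeq\cO(Y_1)\times_{\cO(Y_{12})}\cO(Y_2),\\
f_*M&\simeq f_{1*}(M|_{Y_1})\times_{f_{12*}(M|_{Y_{12}})}f_{2*}(M|_{Y_2}).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:push}
Let \(f\colon Y\to X\) be a map of qcqs sheaves.
\begin{enumerate}
\item The functor \(f_*\) preserves colimits, and commutes with base change along any map \(X'\to X\) of qcqs sheaves.
\item If \(X=\Spec(A)\), then \(\cO(Y)\) is a bounded below \(A\)-module in \(\bC'\). For \(M\in\Nuc(X)\) and any affine \(\Spec(B)\to X\), the natural maps
\[
\cO(Y)\otimes_AM\to f_*f^*M,\qquad B\otimes_A\cO(Y)\to\cO(\Spec(B)\times_XY)
\]
are equivalences.
\end{enumerate}
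\end{proposition}

\begin{proof}
First let \(X\) and \(X'\) be affine. If \(Y\) is affine, then \(f_*\) is restriction of scalars, and the claims hold because \((-)^\rig\) preserves relative tensor products. Each claim passes through the finite limits \eqref{eq:MV}, so Lemma \ref{lem:induction} gives it for all \(Y\).

In general, \(f^*\) is the limit over affines \(S\to X\) of the functors \(\Nuc(S)\to\Nuc(S\times_XY)\). We have just shown that their right adjoints commute with the transition functors. These right adjoints therefore assemble to \(f_*\) \cite[Corollary 4.7.4.18]{HA}. Both claims in (1) can now be checked after restricting to affines, where they are known.
\end{proof}

\subsection{Dualisability}

Let \(\mathbf{Cat}^{\mathrm{dual}}\) be the category of dualisable stable categories and \emph{strongly continuous} functors, that is, left adjoints whose right adjoints preserve colimits. We use two general facts. First, restriction along \(\mathrm{Ind}\) is an equivalence from localising invariants of \(\mathbf{Cat}^{\mathrm{dual}}\) to those of \(\mathbf{Cat}^{\mathrm{perf}}\), with inverse \(E\mapsto E^\cont\) \cite{Efi}. Second, by a result of Clausen and Scholze \cite[Proposition 2.51]{Efi}, a presentable stable category is dualisable if and only if it satisfies (AB6). This means that for every family \(F=(F_i)_{i\in I}\) of diagrams indexed by filtered categories \(J_i\), the map
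\[
c(F)\colon\colim_{(j_i)\in\prod_iJ_i}\ \prod_iF_i(j_i)\longrightarrow\prod_i\colim_{J_i}F_i
\]
is an equivalence.

\begin{proposition}\label{prop:dual}
The assignment \(X\mapsto\Nuc(X)\) is a contravariant functor from qcqs sheaves to \(\mathbf{Cat}^{\mathrm{dual}}\).
\end{proposition}

\begin{proof}
Pullback functors are strongly continuous by Proposition \ref{prop:push}. We check (AB6) using Lemma \ref{lem:induction}. For \(X\) affine, it is inherited along the forgetful functor to \(\bC^\rig\), which is conservative and preserves limits and colimits.

Let \(X=X_1\cup X_2\). By \eqref{eq:MV}, any \(F\) is a finite limit of families \(u_*u^*F\), where \(u\) is the inclusion of \(X_1\), \(X_2\) or \(X_{12}\). As \(u_*\) preserves limits and colimits, \(c(u_*u^*F)\simeq u_*c(u^*F)\) is an equivalence. Since \(c\) is exact in \(F\), so is \(c(F)\).
\end{proof}

\section{\'Etale maps and faithful families}

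In this section, we prove the geometric facts needed for excision. The following notion takes the place of descent.

\begin{definition}
A family of maps of sheaves \(\{Y_i\to Y\}\) is \emph{faithful} if the following holds for every affine \(\Spec(A)\to Y\) and every bounded below \(P\in\Mod_A(\bC)\). If \(B\otimes_AP\simeq0\) for each affine \(\Spec(B)\to\Spec(A)\) whose map to \(Y\) lifts to some \(Y_i\), then \(P\simeq0\).
\end{definition}

Faithful families are stable under base change.

\begin{example}\label{ex:faithful}
The descendable \'etale topology is by definition generated by descendable families, and these are jointly conservative on modules. So \(\{Y_i\to Y\}\) is faithful whenever \(\coprod_iY_i\to Y\) is an effective epimorphism for this topology.
\end{example}

\subsection{The diagonal of an \'etale map}

\'Etale maps are defined in \cite[\S2]{KM} relative to algebras \(\mathrm T(\lambda)\) of functions on discs, each equipped with a homotopy epimorphism from the polynomial algebra in one variable. Tate and Washnitzer algebras are examples. Let \(\mathrm T\) be a tensor product of \(n\) of these, with coordinates \(y=(y_1,\dots,y_n)\). A map
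\[
A\to B=(A\otimes\mathrm T)\dq(f_1,\dots,f_n)
\]
to a derived quotient is \emph{standard \'etale} if the Jacobian of the \(f_i\) is invertible in \(B\). A map of schemes is \emph{\'etale} if it has this form locally on source and target.

\begin{lemma}\label{lem:etale}
The diagonal of an \'etale map is a monomorphism.
\end{lemma}

\begin{proof}
This property is local on the target, and may be checked on a cover of the source by subsheaves. So let \(A\to B\) be as above. Put \(H=B\otimes\mathrm T\), and let \(x\) be the image of \(y\) in \(B\). As \(\unit[y]\to\mathrm T\) is a homotopy epimorphism,
\[
H\dq(y-x)\simeq B\otimes_{\unit[y]}\mathrm T\simeq B.
\]
The element \(f_i(y)\) of \(H\) maps to zero in \(B\). Since \(\unit\) is projective, we can write \(f_i(y)=\sum_ka_{ik}(y_k-x_k)\) with elements \(a_{ik}\) of \(H\). Differentiating shows that \((a_{ik})\) maps to the Jacobian, so \(d=\det(a_{ik})\) becomes a unit in \(B\). Over \(H[d^{-1}]\), the sequences \(f(y)\) and \(y-x\) differ by an invertible matrix. Hence, as \(B\)-algebras,
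\[
(B\otimes_AB)[d^{-1}]\simeq H[d^{-1}]\dq(f(y))\simeq H[d^{-1}]\dq(y-x)\simeq B.
\]
The multiplication \(B\otimes_AB\to B\) is a \(B\)-algebra map inverting \(d\). It is therefore the localisation at \(d\), which is a homotopy epimorphism.
\end{proof}

\subsection{Rigid analytic spaces}

We now work in the rigid context. The classical truncation of a derived rigid space is obtained by applying \(\pi_0\) on affinoids. Truncation preserves fibre products, open immersions and \'etale maps. We use two facts about classical affinoids.
\begin{itemize}
\item The augmented alternating \v{C}ech complex of the structure sheaf is exact for every finite cover by affinoid subdomains (Tate, \cite[\S8.2]{BGR}).
\item Given an \'etale map of affinoids, the target has a finite affinoid cover over whose members the map is an open immersion followed by a finite \'etale map (\cite[Proposition 3.1.4]{dJvdP}, \cite[Lemma 2.2.8]{Hub}).
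\end{itemize}

\begin{proposition}\label{prop:rigid}
A finite family \(\{Y_i\to Y\}\) of maps of qcqs derived rigid spaces is faithful if its truncation is \'etale and jointly surjective on classical points.
\end{proposition}

\begin{proof}
Call a finite family of algebra maps \(A\to A_l\) \emph{detecting} if base change along it detects the vanishing of bounded below \(A\)-modules \(P\). Detecting families are stable under composition. There are three basic examples.
\begin{enumerate}
\item The map \(A\to\pi_0(A)\). If \(\pi_0(A)\otimes_AP\simeq0\), then \(P\simeq(\tau_{\ge1}A)\otimes_AP\). So \(P\) is \((n+1)\)-connective whenever it is \(n\)-connective, and hence vanishes.
\item A finite affinoid cover of a classical affinoid. The \v{C}ech complex is a bounded exact complex of Banach \(A\)-modules, so it is strictly exact by the open mapping theorem. Thus \(A\) is a finite extension of shifts of modules over the \(A_l\). Now tensor with \(P\).
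\item A finite \'etale surjection of classical affinoids. Here \(A\) is a direct summand of \(A_1\) as an \(A\)-module, and maps of finite Banach \(A\)-modules are bounded.
\end{enumerate}

Given \(\Spec(A)\to Y\), cover the pullbacks of the \(Y_i\) by finitely many derived affinoids, and let \(B\) be the product of their algebras. It suffices to find a detecting family \(\{A\to A_l\}\) whose members factor through \(B\).

By (1), we may consider instead the classical \'etale surjection \(q\colon\Sp\pi_0(B)\to\Sp\pi_0(A)\). After passing to a finite cover of the base by connected affinoids, the source of \(q\) is open in a finite \'etale cover. After a finite \'etale surjective base change, that cover is a disjoint union of copies of the base. The source of \(q\) is then a finite disjoint union of affinoid subdomains of the base. These cover the base because \(q\) is surjective, and over each of them \(q\) has a section. We have used, in order, families of types (1), (2), (3) and (2), so their composite is as required.
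\end{proof}

For a qcqs derived rigid space \(X\), the space \(|X|\) of \cite{KM} is the adic space of its truncation \cite{Soor}. The maximal filters \(|X|_\Ber\) are its points of rank one \cite{vdPS}, and they include the classical points. The map \(p\) in \eqref{eq:square} is \emph{spatial on the complement of \(U\)} if, for every \(S\to X\), the map \(|S\times_XV|\to|S|\times_{|X|}|V|\) is a homeomorphism away from the preimages of \(|U|\).

\begin{corollary}\label{cor:spatial}
Under condition \textup{(2)} of Theorem A, the families
\begin{equation}\label{eq:families}
\{U,\ V\}\to X\qquad\text{and}\qquad\{U\times_XV\times_XV,\ V\}\to V\times_XV
\end{equation}
are faithful.
\end{corollary}

\begin{proof}
Let \(L/K\) be a finite extension, and let \(x\) be an \(L\)-point of \(X\) outside \(U\). The truncated fibre of \(p\) over \(x\) is \(\Sp F\) for a finite \'etale \(L\)-algebra \(F\). By spatiality, its points correspond bijectively to the points of \(|V|\) above \(x\). The latter are therefore classical, so by the condition on Berkovich points there is exactly one. Thus \(F\) is a field. The same holds after every finite extension of \(L\), so \(F=L\).

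In other words, \(x\) lifts uniquely to \(V\). Existence of lifts makes the first family surjective on \(L\)-points, and uniqueness does the same for the second. Both have \'etale truncations, so Proposition \ref{prop:rigid} applies.
\end{proof}

\section{Nisnevich descent for localising invariants}

In this section, we return to either context of Definition \ref{def:contexts} and prove Theorem A. Fix a monomorphism \(j\colon U\to X\) of qcqs sheaves. For \(Y\) qcqs over \(X\), put \(Y_U=Y\times_XU\) and
\[
\cO_Z(Y)=\fib(\cO(Y)\to\cO(Y_U)),\qquad\Nuc_Z(Y)=\ker(\Nuc(Y)\to\Nuc(Y_U)).
\]
The letter \(Z\) is only a symbol for the complement of \(U\).

\subsection{Excisive maps}

\begin{definition}
Let \(g\colon Y'\to Y\) be a map of qcqs sheaves over \(X\). Its \emph{defect} at a qcqs sheaf \(S\to Y\) is
\[
\delta_g(S)=\cofib(\cO_Z(S)\to\cO_Z(S\times_YY')).
\]
We call \(g\) \emph{excisive} if \(\delta_g(S)\simeq0\) for all \(S\).
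\end{definition}

By \eqref{eq:MV} and Lemma \ref{lem:induction}, it is enough to test with affine \(S\). By Proposition \ref{prop:push}(2), the \(A\)-module \(\delta_g(\Spec(A))\) is bounded below, and its formation commutes with affine base change. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:diagonal}
If the diagonal of \(g\) is excisive and the family \(\{Y_U,Y'\}\to Y\) is faithful, then \(g\) is excisive.
\end{lemma}

\begin{proof}
By faithfulness, it suffices to show that \(\delta_g(S)\simeq0\) when the affine \(S\to Y\) lifts to \(Y_U\) or to \(Y'\). In the first case, both terms in the cofibre vanish. In the second, the projection \(S\times_YY'\to S\) has a section, which is the base change of the diagonal of \(g\) along \(S\times_YY'\to Y'\times_YY'\). This section induces an equivalence on \(\cO_Z\), and hence so does the projection.
\end{proof}

\begin{lemma}\label{lem:unit}
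If \(g\) is excisive and \(M\in\Nuc_Z(Y)\), then \(M\to g_*g^*M\) is an equivalence.
\end{lemma}

\begin{proof}
By base change, we may assume that \(Y=\Spec(A)\). By Proposition \ref{prop:push}(2), the map is \(\cO(Y)\otimes_AM\to\cO(Y')\otimes_AM\). The same result shows that \(\cO(Y_U)\otimes_AM\) and \(\cO(Y'_U)\otimes_AM\) vanish. So the cofibre is \(\delta_g(Y)\otimes_AM\simeq0\).
\end{proof}

\subsection{Excision and descent}

\begin{theorem}\label{thm:excision}
Let \(p\colon V\to X\) be a map of qcqs sheaves. Suppose that its diagonal \(\Delta\) is a monomorphism and that the families \eqref{eq:families} are faithful. Then \(p^*\colon\Nuc_Z(X)\to\Nuc_Z(V)\) is an equivalence, and \(E^\an\) takes \eqref{eq:square} to a pullback square for every localising invariant \(E\).
\end{theorem}

\begin{proof}
The diagonal of \(\Delta\) is an equivalence, so it is excisive. Applying Lemma \ref{lem:diagonal} twice shows that \(\Delta\), and then \(p\), is excisive. By Lemma \ref{lem:unit}, \(p^*\) is fully faithful on \(\Nuc_Z(X)\). Let \(N\in\Nuc_Z(V)\). Base change shows that \(p_*N\in\Nuc_Z(X)\), and together with Lemma \ref{lem:unit} for \(\Delta\) it gives
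\[
p^*p_*N\simeq\mathrm{pr}_{1*}\mathrm{pr}_2^*N\simeq\mathrm{pr}_{1*}\Delta_*\Delta^*\mathrm{pr}_2^*N\simeq N.
\]
This proves the first claim.

As \(j\) is a monomorphism, base change also shows that \(j_*\) is fully faithful. The inclusion of \(\Nuc_Z(X)\) has the colimit-preserving right adjoint \(M\mapsto\fib(M\to j_*j^*M)\). So the inclusion is strongly continuous, and \(\Nuc_Z(X)\) is dualisable, being a retract of \(\Nuc(X)\) in \(\mathbf{Pr}^L\). The same holds for \(V\). With Proposition \ref{prop:dual}, we obtain a map of localisation sequences in \(\mathbf{Cat}^{\mathrm{dual}}\):
\[
\begin{tikzcd}
\Nuc_Z(X)\arrow{r}\arrow{d}{\simeq} & \Nuc(X)\arrow{r}{j^*}\arrow{d}{p^*} & \Nuc(U)\arrow{d}\\
\Nuc_Z(V)\arrow{r} & \Nuc(V)\arrow{r} & \Nuc(V_U).
\end{tikzcd}
\]
The functor \(E^\cont\) takes the rows to fibre sequences, so it takes the right-hand square to a pullback.
\end{proof}

\begin{corollary}\label{cor:sheaf}
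On qcqs schemes, \(E^\an\) is a sheaf for the topology generated by the empty cover of \(\emptyset\) and by all pairs \(\{j,p\}\) as in Theorem \ref{thm:excision}.
\end{corollary}

\begin{proof}
These pairs are stable under base change. So by \cite[Corollary C.2]{Hoy}, it suffices to check descent for the generating sieves. The empty cover is clear, as \(\Nuc(\emptyset)\simeq0\).

Fix an object \(t\) in the target of \(E\), and extend \(G=\mathrm{Map}(t,E^\an(-))\) to presheaves by limits. Let \(Q\) be the pushout of \(U\leftarrow V_U\to V\) in presheaves, and let \(\Sigma\subseteq X\) be the sieve generated by \(j\) and \(p\). By Theorem \ref{thm:excision}, \(G\) inverts the base change of \(Q\to X\) to any representable presheaf. As colimits are universal, it inverts every base change. Since \(Q\times_X\Sigma\simeq Q\), we get \(G(X)\simeq G(Q)\simeq G(\Sigma)\).
\end{proof}

\begin{proof}[Proof of Theorem A]
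The diagonal of \(p\) is a monomorphism by Lemma \ref{lem:etale}. The families \eqref{eq:families} are faithful, by Example \ref{ex:faithful} in case (1) and by Corollary \ref{cor:spatial} in case (2). So Theorem \ref{thm:excision} applies. In particular, the Nisnevich topology is coarser than the topology of Corollary \ref{cor:sheaf}.
\end{proof}

\section{The Grothendieck-Riemann-Roch square}

In this section, we prove Theorem B and discuss its hypothesis.

\begin{proof}[Proof of Theorem B]
Both \(K\)-theory and \(THH\) are localising invariants of \(\mathbf{Cat}^{\mathrm{perf}}\), and hence so is \(TC^-=THH^{hS^1}\). The Chern character, that is, the circle-equivariant Dennis trace, is a natural transformation \(K\to TC^-\) \cite{BGT}. By Efimov's equivalence, it extends to a natural transformation on \(\mathbf{Cat}^{\mathrm{dual}}\). By Proposition \ref{prop:dual}, \(g\) is a morphism of this category. Evaluating on \(g\) gives the commuting square
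\[
\begin{tikzcd}
K^\an(X)\arrow{r}{\mathrm{ch}}\arrow{d} & TC^{-,\an}(X)\arrow{d}\\
K^\an(Y)\arrow{r}{\mathrm{ch}} & TC^{-,\an}(Y)
\end{tikzcd}
\]
of spectra.
\end{proof}

\begin{remark}
In \cite[\S9]{KM}, the square is deduced from the categorified Grothendieck-Riemann-Roch Theorem of \cite{HSSS}, which we neither use nor reprove. The vertical maps there are built from a morphism \(g\colon\Nuc(X)\to\Nuc(Y)\) of dualisable \(\Nuc(Y)\)-modules, which the final statement leaves implicit. We read them as the maps induced by \(g\). Theorem B allows every such \(g\). It does not provide a pushforward for an arbitrary morphism \(f\), and the natural candidate can fail.
\end{remark}

\begin{example}\label{ex:push}
Let \(R\ne0\) be a Banach ring, and let \(f\colon\Spec(R)\to\Spec(R[\epsilon])\) be the point of the dual numbers, a map of dagger affinoids. If \(f_*\) were strongly continuous, then \(f^*f_*\) would preserve compact objects. But \(R\) is compact in \(\bD(R)^\rig\), whereas
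\[
f^*f_*R\simeq R\otimes_{R[\epsilon]}R\simeq\bigoplus_{n\ge0}R[n]
\]
is not.
\end{example}

\end{document}
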